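\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sD}{\mathcal{D}}

\title{Two Goods at a Time:\\ A Short Proof of Truthful Asymptotic Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of $m$ goods among $n$ strategic agents whose additive values are independent across goods but may be correlated across agents. Garg, Narayan and Shen proved that, under two mild assumptions on the value distribution, a polynomial-time mechanism can be truthful in expectation and also envy-free with high probability when $m=\Omega(n\log n)$. We give a short, elementary proof of their theorem. Our mechanism splits the goods into pairs and applies the quadratic scoring rule to each pair. One identity then yields both truthfulness and an envy margin, and one tail bound finishes the proof. The mechanism needs no information about the distribution. The argument also extends to fixed instances, weights and groups. With a different rule for small blocks of goods, it gives a mechanism that is truthful for every outcome of its coins.
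\end{abstract}

\section{Introduction}\label{sec:intro}

An allocation of goods is \emph{envy-free} if every agent likes her own bundle at least as much as anyone else's. With indivisible goods there may be no such allocation, but the obstruction tends to disappear when the goods are numerous and tastes differ. Asymptotic fair division makes this precise by drawing the values at random. \citet{dickerson2014} showed that, for suitable distributions, giving each good to an agent who values it most is envy-free with high probability once $m=\Omega(n\log n)$. For i.i.d.\ values with a density bounded above and below, \citet{ms2021} showed that round-robin succeeds with $m=\Omega(n\log n/\log\log n)$.

Agents can manipulate both procedures, and \citet{ms2017} asked whether a truthful mechanism could do the job. \citet{gns2025} answered this with their Proportional Response with Dummy (PRD) Mechanism. It normalizes each valuation over all the goods, rescales and clips it to form bids, and allocates according to the logarithms of the bids. Truthfulness is verified through the KKT conditions of a convex program. For envy-freeness, the authors restrict to a class of typical profiles, control the effect of clipping, bound a KL divergence by Pinsker's inequality, and analyze a rounding step.

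Much of that work stems from normalizing over all the goods: this makes the goods dependent, and it forces the bids to be clipped. We show that it is enough to normalize over two goods at a time.

\subsection{Our Results}

We prove the main theorem of \cite{gns2025} under the same assumptions, (A1) and (A2) below, using a different mechanism that we call the Redeal Mechanism.

\begin{mainresult}
The Redeal Mechanism is truthful in expectation and runs in polynomial time. Under \textup{(A1)} and \textup{(A2)}, its output is envy-free with high probability when $m=\Omega(n\log n)$.
\end{mainresult}

The formal statements are Theorems~\ref{thm:truthful} and~\ref{thm:ef}. The whole proof is contained in Sections~\ref{sec:overview} and~\ref{sec:main}, and it uses nothing beyond the inequalities of Jensen and Markov.

\begin{itemize}
\item The proof has no bids, clipping, convex program, divergence inequality or typicality step. Different pairs of goods are independent, so a single tail bound handles the random values and the random allocation together.
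\item The mechanism has no parameters. PRD is tuned to the constants $\mu_l,\delta$ in the assumptions, and without them the bound in \cite{gns2025} weakens to $m=\omega(n\log n)$.
\item Section~\ref{sec:extensions}, which the main result does not depend on, reuses the argument three times. It recovers the guarantee of \cite{gns2025} for each individual typical profile. It recovers their bound for weighted agents and improves their bound for groups. Finally, it gives a mechanism that is truthful ex post, which they left open.
\end{itemize}

The simplification has a cost in the hidden constant. Ours is $O(\mu_l^{-8}\delta^{-4})$, whereas the proof in \cite{gns2025} gives $O(\mu_l^{-1}\delta^{-4}\log^2\frac{2}{\mu_l\delta})$. Both papers treat $\mu_l$ and $\delta$ as constants.

\subsection{Additional Related Work}

Our ingredients are known. The quadratic score is due to \citet{brier1950}. Rewarding an agent with her score minus the average score, as in~\eqref{eq:x} below, is the idea of competitive scoring rules and weighted-score wagering mechanisms \cite{kilgour2004,lambert2015}. \citet{freeman} showed that such rules give truthful, envy-free allocations of divisible goods. The dummy agent of \cite{gns2025} produces a rule of this form with a logarithmic score, and our second deal plays the part of that agent. Related rules appear in \citet{gagushin2025}, who express the envy margin as a squared Euclidean distance in order to prove existence results, and in \citet{ma2026}, who study maximin shares. Summing independent contributions with positive mean and taking a union bound is the method of \cite{dickerson2014}. What we add is the use of the score on disjoint pairs, together with the observation that (A2) is what gives each pair a positive mean (Lemma~\ref{lem:margin}).

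\citet{halpern2026} give dominant-strategy truthful mechanisms that are envy-free with high probability and also approximate the optimal welfare. Those mechanisms are analyzed for i.i.d.\ agents, so they do not cover the correlated setting considered here.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and $m\ge2$ goods. Agent $i$ has value $v_{ij}\in[0,1]$ for good $j$, and value $v_i(S)=\sum_{j\in S}v_{ij}$ for a set $S$. An allocation $(A_1,\dots,A_n)$ is a partition of the goods. The \emph{envy margin} of $i$ against $k$ is $v_i(A_i)-v_i(A_k)$, and the allocation is envy-free if no envy margin is negative.

\subsection{Asymptotic Fair Division}

The vectors $(v_{1j},\dots,v_{nj})$, one for each good $j$, are drawn independently from a distribution $\sD$ on $[0,1]^n$. Write $\mu_i=\E[v_{ij}]$. As in \cite{gns2025}, we assume only that there are constants $\mu_l>0$ and $\delta\in(0,1)$ such that
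\begin{itemize}
\item[(A1)] $\mu_i\ge\mu_l$ for every agent $i$, and
\item[(A2)] $\E\,\bigl|v_{ij}/\mu_i-v_{kj}/\mu_k\bigr|\ge\delta$ for all agents $i\ne k$.
\end{itemize}
Atoms and correlation between agents are allowed. An event holds \emph{with high probability} if its probability tends to $1$ as $m\to\infty$, where $n$ may be fixed or may grow. The condition $m=\Omega(n\log n)$ means $m\ge Kn\ln n$ for a large enough constant $K=K(\mu_l,\delta)$. Throughout, we put
\[
\gamma=\mu_l^4\delta^2/8\qquad\text{and}\qquad c=\gamma^2/192 .
\]

\subsection{Truthfulness}

A mechanism maps reported valuations in $[0,1]^m$ to a random allocation. It is \emph{truthful in expectation} if, for every true valuation of an agent and all reports of the others, reporting the truth maximizes her expected value over the mechanism's coins. It is \emph{truthful ex post}, or universally truthful, if the same holds for every fixed outcome of the coins. Fairness guarantees refer to truthful reports.

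\section{Technical Overview of the Redeal Mechanism}\label{sec:overview}

We deal each good to a random agent. She keeps it with a probability that depends on how she values it relative to one other good, and otherwise it is dealt again. The second deal treats all agents alike, so it does not affect expected envy margins. We therefore need keeping probabilities for which an agent does best with her own, and noticeably worse with those of an agent who disagrees with her. We also need a tail bound to add up these gains.

\subsection{Truthfulness: The Quadratic Score}

For $p=(p_1,p_2)\in[0,1]^2$, let $|p|=p_1+p_2$ and write $p=|p|\,(s,1-s)$, taking $s=1/2$ if $p=0$. The \emph{quadratic score} of $p$ is
\[
\sigma(p)=\bigl(1-(1-s)^2,\;1-s^2\bigr)\in[0,1]^2 .
\]

\begin{lemma}\label{lem:score}
For all $p,q\in[0,1]^2$,
\[
p\cdot\sigma(p)-p\cdot\sigma(q)\;\ge\;\tfrac18\,(p_1q_2-p_2q_1)^2\;\ge\;0 .
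\]
\end{lemma}

\begin{proof}
Write $p=|p|(s,1-s)$ and $q=|q|(t,1-t)$ as above. Expanding gives
\[
p\cdot\sigma(q)=|p|\bigl(1-s(1-s)-(s-t)^2\bigr),
\]
so the left side equals $|p|(s-t)^2$. On the other hand, $p_1q_2-p_2q_1=|p||q|(s-t)$ and $|p||q|^2\le8$.
\end{proof}

\subsection{Envy-freeness: A Tail Bound}

A pair of goods affects a given envy margin only with probability $O(1/n)$. The following standard Chernoff-type estimate takes advantage of this.

\begin{lemma}\label{lem:tail}
Let $\rho>0$ and $\eta\in[0,1]$. Let $Z_1,\dots,Z_T$ be independent, with $|Z_t|\le2$ and $\E|Z_t|\le8/\rho$ for each $t$, and with $\sum_t\E Z_t\ge\eta T/\rho$. Then
\[
\Pr\Bigl[\sum_tZ_t\le1\Bigr]\le2\exp\Bigl(-\frac{\eta^2T}{64\rho}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\eta/32$. We have $\E Z_t^2\le2\,\E|Z_t|\le16/\rho$, and $e^{-u}\le1-u+u^2$ for $|u|\le1$. Hence $\E e^{-\lambda Z_t}\le\exp(-\lambda\E Z_t+16\lambda^2/\rho)$. By Markov's inequality, the probability is at most
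\[
e^{\lambda}\prod_t\E e^{-\lambda Z_t}\le2\exp\bigl((-\lambda\eta+16\lambda^2)\,T/\rho\bigr)=2\exp\bigl(-\eta^2T/(64\rho)\bigr).\qedhere
\]
\end{proof}

\section{The Redeal Mechanism}\label{sec:main}

\begin{algorithm}[H]
\caption{\textsc{The Redeal Mechanism}}\label{alg:redeal}
\begin{enumerate}
\item Split the goods into pairs $\{1,2\},\{3,4\},\dots$. For each pair $\{j,j'\}$ and each agent $i$, use her report to set $(y_{ij},y_{ij'})=\sigma(v_{ij},v_{ij'})$. If $m$ is odd, set $y_{im}=0$ for all $i$.
\item Independently for each good $j$, draw a uniformly random agent $r$ and give her the good with probability $y_{rj}$. Otherwise, draw a uniformly random agent afresh (possibly $r$ again) and give the good to that agent.
\end{enumerate}
\end{algorithm}

\begin{remark}
The mechanism uses $O(nm)$ arithmetic operations and $O(m)$ random draws, so it runs in polynomial time. For rational reports, all the probabilities involved are rational.
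\end{remark}

Given the reports, agent $i$ receives good $j$ with probability
\begin{equation}\label{eq:x}
x_{ij}=\frac1n\Bigl(y_{ij}+1-\frac1n\sum_{r=1}^ny_{rj}\Bigr)\le\frac2n .
\end{equation}

\begin{theorem}\label{thm:truthful}
The Redeal Mechanism is truthful in expectation.
\end{theorem}

\begin{proof}
By~\eqref{eq:x}, an agent $i$ with true values $v_{ij}$ has expected value $\frac{n-1}{n^2}\sum_jv_{ij}y_{ij}$ plus a term that her report does not affect. A pair that she values at $p$ and reports as $q$ adds $p\cdot\sigma(q)$ to this sum. By Lemma~\ref{lem:score}, this is largest at $q=p$.
\end{proof}

Now fix agents $i\ne k$. The contribution of a pair $P$ to the envy margin of $i$ against $k$ is
\[
Z_P=v_i(A_i\cap P)-v_i(A_k\cap P).
\]
Expectations below are over both the values and the mechanism's coins.

\begin{lemma}\label{lem:margin}
For every pair $P$, we have $\E Z_P\ge\gamma/n$.
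\end{lemma}

\begin{proof}
Let $P=\{j,j'\}$, $p=(v_{ij},v_{ij'})$, $q=(v_{kj},v_{kj'})$ and $D=v_{ij}v_{kj'}-v_{ij'}v_{kj}$. By~\eqref{eq:x} and Lemma~\ref{lem:score},
\[
n\,\E Z_P=\E\bigl[p\cdot\sigma(p)-p\cdot\sigma(q)\bigr]\ge\tfrac18\,\E D^2\ge\tfrac18\,(\E|D|)^2 .
\]
Goods $j$ and $j'$ are independent, so the mean of $D$ given the values for good $j$ is $\mu_kv_{ij}-\mu_iv_{kj}$. Jensen's inequality, (A2) and (A1) therefore give
\[
\E|D|\ge\E|\mu_kv_{ij}-\mu_iv_{kj}|\ge\mu_i\mu_k\delta\ge\mu_l^2\delta .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ef}
The output of the Redeal Mechanism fails to be envy-free with probability at most $2n^2e^{-cm/n}$. If $m\ge(6/c)\,n\ln n$, this is at most $4/(cm)$.
\end{theorem}

\begin{proof}
Fix $i\ne k$. Each $Z_P$ depends only on the values and coins of the goods in $P$, so these variables are independent. Clearly $|Z_P|\le2$, and~\eqref{eq:x} gives $\E|Z_P|\le\sum_{j\in P}\E[x_{ij}+x_{kj}]\le8/n$. An unpaired good is worth at most $1$, so $i$ can envy $k$ only if $\sum_PZ_P\le1$. By Lemma~\ref{lem:margin}, we may apply Lemma~\ref{lem:tail} with $\rho=n$, $\eta=\gamma$ and $T=\lfloor m/2\rfloor\ge m/3$. Thus $i$ envies $k$ with probability at most $2e^{-cm/n}$, and a union bound gives the first claim.

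For the second claim, $e^{-cm/(2n)}$ is at most $n^{-3}$ by the assumption on $m$, and it is always at most $2n/(cm)$. Multiplying these two bounds gives $2n^2e^{-cm/n}\le4/(cm)$.
\end{proof}

This completes the proof of the main result.

\section{Extensions to Fixed Instances, Groups, and Ex-Post Truthfulness}\label{sec:extensions}

\subsection{Envy-Freeness for a Fixed Instance}

The analysis in \cite{gns2025} also gives a guarantee for each individual \emph{typical} profile. These are the profiles for which, with some $\epsilon\le\delta/25$ and for all $i\ne k$,
\[
\sum_jv_{ij}=a_im\mu_i\ \text{ with }|a_i-1|\le\epsilon,
\qquad\text{and}\qquad
\sum_j\Bigl|\frac{v_{ij}}{\mu_i}-\frac{v_{kj}}{\mu_k}\Bigr|\ge(1-\epsilon)\delta m .
\]
We obtain this form of the result by averaging over all partners of a good. For any profile, define the efficiently computable quantity
\[
\Delta=\min_{i\ne k}\frac1{m^2}\sum_{j,j'}|v_{ij}v_{kj'}-v_{ij'}v_{kj}|\in[0,1].
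\]

\begin{theorem}\label{thm:fixed}
Replace Step~1 of Algorithm~\ref{alg:redeal} by $y_{ij}=\frac1m\sum_{j'=1}^m\sigma_1(v_{ij},v_{ij'})$. The resulting polynomial-time mechanism is truthful in expectation. On every fixed profile, it fails to be envy-free with probability at most $2n^2\exp(-2^{-14}\Delta^4m/n)$. Every typical profile has $\Delta\ge\mu_l^2\delta/2$.
\end{theorem}

\begin{proof}
Let $Y(w)\in[0,1]^m$ be the vector that the new Step~1 assigns to a report $w$. Since $\sigma_2(a,b)=\sigma_1(b,a)$, every valuation $u$ satisfies $u\cdot Y(w)=\frac1{2m}\sum_{j,j'}(u_j,u_{j'})\cdot\sigma(w_j,w_{j'})$. By Lemma~\ref{lem:score},
\[
u\cdot Y(u)-u\cdot Y(w)\ge\frac1{16m}\sum_{j,j'}(u_jw_{j'}-u_{j'}w_j)^2\ge0 .
\]
Truthfulness follows from~\eqref{eq:x} as before. For $u=v_i$ and $w=v_k$, the middle expression is at least $m\Delta^2/16$ by Jensen's inequality, so the expected envy margin is at least $m\Delta^2/(16n)$. The contributions of the single goods to this margin are independent, lie in $[-1,1]$, and have mean absolute value at most $4/n$. Apply Lemma~\ref{lem:tail} with $T=m$, $\rho=n$ and $\eta=\Delta^2/16$, and take a union bound.

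Finally, let the profile be typical and let $i,k$ attain the minimum in $\Delta$. Moving the sum over $j'$ inside the absolute value and using the triangle inequality gives
\[
\Delta\ge\frac{\mu_i\mu_k}{m}\sum_j\Bigl|a_k\frac{v_{ij}}{\mu_i}-a_i\frac{v_{kj}}{\mu_k}\Bigr|
\ge\mu_i\mu_k\bigl((1-\epsilon)\delta-2\epsilon(1+\epsilon)\bigr)\ge\mu_l^2\delta/2 .\qedhere
\]
\end{proof}

\subsection{Weighted Envy-Freeness for Agents and Groups}

Suppose the agents are partitioned into groups. Group $g$ has $n_g\le\beta$ members and weight $w_g\ge1/\rho$, where $\sum_gw_g=1$. It receives a bundle $A_g$, which all its members enjoy in full. The allocation is \emph{weighted envy-free} if $v_i(A_g)/w_g\ge v_i(A_h)/w_h$ for all groups $g,h$ and all $i\in g$. The case $\beta=1$ is that of weighted agents.

\begin{theorem}\label{thm:groups}
Assume \textup{(A1)} and \textup{(A2)}, and suppose that either $\beta=1$ or $\sD$ is invariant under permutations of the agents. There is a polynomial-time mechanism that is truthful in expectation and fails to be weighted envy-free with probability at most $2n^2e^{-cm/(\beta^2\rho)}$.
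\end{theorem}

Thus $m\ge(3/c)\,\beta^2\rho\ln n$ goods make the failure probability at most $2/n$. For $\beta=1$ this matches the order of the bound in \cite{gns2025}. For groups, it removes a factor $\log^3\beta$ from their bound and relaxes their assumption of i.i.d.\ agents.

\begin{proof}
In both draws of Step~2, select a group $g$ with probability $w_g$ and then a uniformly random member. Each good goes to the group of its recipient. Let $\bar y_{gj}$ be the average of $y_{ij}$ over $i\in g$. Then $g$ receives $j$ with probability
\[
w_g\Bigl(\bar y_{gj}+1-\sum_hw_h\bar y_{hj}\Bigr)\le2w_g .
\]
For $i\in g$, the coefficient of $y_{ij}$ here is $w_g(1-w_g)/n_g\ge0$, so truthfulness follows as in Theorem~\ref{thm:truthful}.

Fix $i\in g$ and $h\ne g$, and let $Z_P=\frac1\rho\bigl(v_i(A_g\cap P)/w_g-v_i(A_h\cap P)/w_h\bigr)$. Then $|Z_P|\le2$, $\E|Z_P|\le8/\rho$, and
\[
\rho\,\E Z_P=\frac1{n_gn_h}\sum_{a\in g}\sum_{k\in h}\E\sum_{j\in P}v_{ij}(y_{aj}-y_{kj}).
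\]
Each term with $a=i$ is at least $\gamma$, by the proof of Lemma~\ref{lem:margin}. Each term with $a\ne i$ is zero, because exchanging $a$ and $k$ preserves $\sD$. Hence $\E Z_P\ge\gamma/(\beta\rho)$. On this scale an unpaired good is again worth at most $1$. Lemma~\ref{lem:tail} with $\eta=\gamma/\beta$ and a union bound finish the proof.
\end{proof}

\subsection{Truthfulness Ex Post}

\citet{gns2025} ask whether truthfulness in expectation can be strengthened to truthfulness ex post. It can, if we replace pairs by blocks of constant size and the score by a choice between two random bundles. Letting one agent choose from a fixed menu is a picking mechanism in the sense of \citet{amanatidis2017}. Drawing the menu blindly, so that a useful one appears with positive probability, is in the spirit of \citet{mossel2010}.

\begin{theorem}\label{thm:expost}
Given $\mu_l$ and $\delta$, there are a constant $c'>0$ and a polynomial-time mechanism that is truthful ex post and, under \textup{(A1)} and \textup{(A2)}, fails to be envy-free with probability at most $2n^2e^{-c'm/n}$. In particular, it is envy-free with high probability when $m=\Omega(n\log n)$.
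\end{theorem}

\begin{proof}
Let $B=\lceil256/(\mu_l\delta)^2\rceil$. We will have $c'\le1/B$, so the bound is trivial unless $m\ge B$. Split the goods into $T=\lfloor m/B\rfloor\ge m/(2B)$ blocks of size $B$, and give the remaining goods to agent~1. For each block $Q$, draw two subsets $S,S'\subseteq Q$ and two agents $r,r'$, all uniformly and independently. Let $C_a$ be whichever of $S,S'$ agent $a$ reports to be more valuable, with ties going to $S$. Give $C_r$ to $r$ and $Q\setminus C_r$ to $r'$. With the coins fixed, an agent's report matters only in blocks where she is $r$ and not $r'$, and there the truth gets her the better set. So the mechanism is truthful ex post.

Fix $i\ne k$ and let $Z_Q=\frac1B\bigl(v_i(A_i\cap Q)-v_i(A_k\cap Q)\bigr)$. These variables are independent and $|Z_Q|\le1$. Also $\E|Z_Q|\le4/n$, since $Z_Q=0$ unless $r$ or $r'$ lies in $\{i,k\}$. The set $Q\setminus C_r$ is equally likely to go to $i$ and to $k$, so
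\[
\E Z_Q=\frac1{Bn}\,\E\bigl[v_i(C_i)-v_i(C_k)\bigr].
\]
The difference in brackets is never negative. It is at least $1$ if $(S,S')$ is \emph{separating}, meaning that $v_i(S)\ge v_i(S')+1$ and $v_k(S)<v_k(S')$.

We claim that a separating pair exists with probability at least $1/2$ over the values. Let $H=\{j\in Q:v_{ij}/\mu_i>v_{kj}/\mu_k\}$, and for $a\in\{i,k\}$ let $\alpha_a=\E[v_{aj}\mathbf 1_{j\in H}]/\mu_a\in[0,1]$. The variable $v_{ij}/\mu_i-v_{kj}/\mu_k$ has mean zero, so (A2) gives $\alpha_i-\alpha_k\ge\delta/2$. Let $R$ contain each good of $Q$ with probability $(\alpha_i+\alpha_k)/2$, independently of everything else. Then $v_i(H)-v_i(R)$ and $v_k(R)-v_k(H)$ are each a sum of $B$ independent variables in $[-1,1]$, and each has mean at least $B\mu_l\delta/4\ge4\sqrt B$. By Chebyshev's inequality, each exceeds $2\sqrt B$ with probability at least $3/4$. So $(H,R)$ is separating with probability at least $1/2$, which proves the claim.

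The mechanism draws any given pair $(S,S')$ with probability $4^{-B}$. Hence $\E Z_Q\ge\eta/n$ with $\eta=4^{-B}/(2B)$. The remaining goods are worth at most $1$ on this scale. Lemma~\ref{lem:tail} with $\rho=n$ and a union bound give the first assertion, with $c'=\eta^2/(128B)$. The second follows as in Theorem~\ref{thm:ef}.
\end{proof}

\section{Conclusion and Discussion}

Truthful asymptotic envy-freeness needs only a truthful rule for a constant number of goods under which each agent has a positive expected envy margin. For truthfulness in expectation, two goods and the quadratic score suffice. Several questions remain. The constant $1/c'$ in Theorem~\ref{thm:expost} is exponential in $(\mu_l\delta)^{-2}$. Can it be made polynomial? Can a deterministic truthful mechanism succeed under (A1) and (A2) with $O(n\log n)$ goods? Our mechanisms also make no attempt at efficiency, and it would be interesting to obtain welfare guarantees like those of \cite{halpern2026} for correlated agents.

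\end{document}
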